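\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\aU}{\mathbb{U}}
\newcommand{\aD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\defn}[1]{\textsl{#1}}

\title{Permutree sorting in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
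For any element~$v$ of a finite Coxeter group, we call $v$-sortable the reduced products $v_1 \cdots v_p$ with $v \ge v_1 \ge \dots \ge v_p$ in Bruhat order. We prove that they are the minimal elements of a lattice congruence of the weak order, and that a queue sorts them. Coxeter elements give the Cambrian congruences, and suitable products of parabolic longest elements give the permutree congruences. This extends the permutree sorting theorem of Pilaud, Pons and Tamayo Jim\'enez to all finite Coxeter groups and removes its disjointness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A lattice congruence of the weak order is determined by the minimal elements of its classes. For the Cambrian congruence of a Coxeter element~$c$ of any finite Coxeter group, N.~Reading~\cite{Rea06,Rea07} showed that these are the \defn{$c$-sortable} elements. They have a reduced word $c_{I_1} \cdots c_{I_p}$ made of subwords of~$c$ with $I_1 \supseteq \dots \supseteq I_p$.

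The permutree congruences of V.~Pilaud and V.~Pons~\cite{PP18} form a larger family on the symmetric group~$\fS_n$, indexed by two subsets $U, D$ of $\{2, \dots, n-1\}$. With D.~Tamayo Jim\'enez, they constructed automata $\aU(j)$ and $\aD(j)$ in~\cite{PPT} and proved that, when $U$ and~$D$ are disjoint, the following conditions on $\pi \in \fS_n$ are equivalent:
\begin{enumerate}[(i)]
\item $\pi$ is minimal in its $(U,D)$-permutree class,
\item for $i<j<k$, $\pi$ has no subword $jki$ with $j \in U$ and no subword $kij$ with $j \in D$,
\item a single reduced word for~$\pi$ is accepted by all $\aU(j)$, $j \in U$, and all $\aD(j)$, $j \in D$.
\end{enumerate}
They were looking for a substitute for Reading's nesting condition that would survive in other Coxeter groups. The problem is discussed again in~\cite[Sect.~7.7]{Pons}. Automata for types $B$ and~$D$ are proposed in~\cite[Sect.~4.4]{Tam} on the basis of computer exploration, and those of type~$B$ are checked there up to $n=6$. We know of no general proof outside type~$A$ and the Cambrian case.

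We show that the nesting condition itself survives, once $c$ is replaced by an arbitrary element. Throughout, $(W,S)$ is an irreducible finite Coxeter system, $\ell$ is its length function and $\le$ is the \emph{Bruhat} order. Congruences always refer to the right weak order. For $v \in W$, we say that $w$ is \defn{$v$-sortable} if
\[
w = v_1 v_2 \cdots v_p \qquad\text{with}\qquad \ell(w) = \ell(v_1) + \dots + \ell(v_p) \qquad\text{and}\qquad v \ge v_1 \ge v_2 \ge \dots \ge v_p .
\]
Our main tool, proved in Section~\ref{sec:modules}, is the following extension of Reading's theorem.

\begin{theorem}\label{thm:sortable}
For every $v \in W$, the $v$-sortable elements are the minimal elements of the classes of a lattice congruence~$\Theta_v$.
\end{theorem}

In Section~\ref{sec:queue}, we attach to each reduced word~$\bv$ for~$v$ an automaton~$\aA(\bv)$ and a sorting algorithm which both recognize these elements.

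An \defn{arrow} $s \to t$ is an ordered pair of non-commuting generators. A set~$O$ of arrows is a \defn{partial orientation} if it contains no two opposite arrows. In that case, deleting the oriented edges from the Coxeter diagram leaves components $S_1, \dots, S_m$. As the diagram is a tree, we can number them so that each arrow goes from a smaller to a larger index. We set
\[
v_O := w_\circ(S_1) \, w_\circ(S_2) \cdots w_\circ(S_m),
\]
where $w_\circ(I)$ is the longest element of the parabolic subgroup~$W_I$. For a single arrow~$e$ we write~$v_e$. For an arbitrary set~$O$ of arrows, the \defn{permutree congruence}~$\Theta_O$ is the join of the $\Theta_{v_e}$ for $e \in O$, and the minimal elements of its classes are called \defn{$O$-minimal}. The \defn{support} of~$w$ is the set of letters in its reduced words. Our main result is proved in Section~\ref{sec:intersection}.

\begin{theorem}\label{thm:main}
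For any set~$O$ of arrows, the following conditions on $w \in W$ are equivalent:
\begin{enumerate}[(a)]
\item $w$ has a reduced word all of whose prefixes are $O$-minimal,
\item $w$ is $O$-minimal, and no edge oriented both ways by~$O$ has its two ends in the support of~$w$.
\end{enumerate}
If $O$ is a partial orientation, then $\Theta_O = \Theta_{v_O}$, and {\rm(a)} and {\rm(b)} are also equivalent to each of:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $w$ is a reduced product $(u_{1,1} \cdots u_{1,m}) \cdots (u_{p,1} \cdots u_{p,m})$ with $u_{k,l} \in W_{S_l}$ and $u_{k,l} \ge u_{k+1,l}$,
\item $w$ has a reduced word accepted by~$\aA(\bv)$, where $\bv$ is any fixed reduced word for~$v_O$.
\end{enumerate}
\end{theorem}

In~$\fS_n$, take the arrows $s_j \to s_{j-1}$ for $j \in U$ and $s_{j-1} \to s_j$ for $j \in D$. Then $\Theta_O$ is the $(U,D)$-permutree congruence, and condition~(a) is condition~(iii) above. Condition~(c) is new even in this case, and so is the treatment of intersecting sets.

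\begin{corollary}\label{cor:typeA}
For arbitrary $U, D \subseteq \{2, \dots, n-1\}$, a permutation~$\pi$ satisfies {\rm(iii)} if and only if it satisfies {\rm(ii)} and, for each $j \in U \cap D$, we have $\pi([j-1]) = [j-1]$ or $\pi([j]) = [j]$.
\end{corollary}

One can also generalize permutree congruences by generators, as Cambrian congruences were first defined in~\cite{Rea06}. Let $\Theta'_O$ be the finest congruence such that, for each arrow $s \to t$ of~$O$, the alternating products $t, ts, tst, \dots$ with fewer than $m_{st}$ letters are congruent. Section~\ref{sec:generators} compares the two definitions.

\begin{theorem}\label{thm:generators}
The congruence $\Theta'_O$ always refines~$\Theta_O$. They are equal in types $A_n$, $B_n$, $D_n$ and~$I_2(m)$.
\end{theorem}

We do not prove this equality for $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and~$H_4$. Theorems~\ref{thm:sortable} and~\ref{thm:main} hold in these six groups as stated, that is, for~$\Theta_O$.

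The proofs use modules over preprojective algebras, whose relation to the weak order is due to~\cite{Miz,IRRT,DIRRT}. By~\cite{DIRRT}, every factor algebra gives a congruence, and the Cambrian congruences arise in this way. In simply-laced types, $\Theta_v$ comes from the factor algebra attached to~$v$ in~\cite{BIRS}. What we add is the description of its minimal elements, its extension to all types, and Theorems~\ref{thm:main} and~\ref{thm:generators}. Our recursion is modeled on Reading's recursion for $c$-sortable elements, whose link with these algebras appears in~\cite{AIRT}. We also use reflection functors~\cite{BK,SY}, stability cones~\cite{King,Tho,DST}, and the embeddings into simply-laced groups of~\cite{Lus,Muh}. Sorting along an arbitrary word was studied by D.~Armstrong~\cite{Arm}, with a different rule (Remark~\ref{rem:lex}).

\section{Modules for the covers of the weak order}\label{sec:modules}

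\subsection{Covers, polygons, and congruences}

We refer to~\cite{BB} for Coxeter groups. The group~$W$ acts on the real vector space~$V$ with basis $(\alpha_r)_{r \in S}$ by $r(\alpha_r) = -\alpha_r$ and $r(\alpha_q) = \alpha_q + c_{qr}\alpha_r$ for $q \ne r$, where $c_{qr} := 2\cos(\pi/m_{qr})$. For $x \in V^*$ we write $x_r := x(\alpha_r)$. For $I \subseteq S$, let $F_I$ be the set of~$x$ with $x_r = 0$ for $r \in I$ and $x_r > 0$ for $r \notin I$. The \defn{faces} $wF_I$ partition~$V^*$.

A \defn{cover} is a pair $\eps = (w, wi)$ with $i \in S$ and $\ell(wi) > \ell(w)$. It is a \defn{lower cover} of~$wi$, its \defn{wall} is $wF_{\{i\}}$, and its \defn{root} is $w\alpha_i$. For $r \in S$, the sign of~$x_r$ is constant on the wall, and we call it the \defn{$r$-sign} of~$\eps$. It is zero if $wi = rw$, negative if $r$ is a left descent of both $w$ and~$wi$, and positive if it is a left descent of neither. In the last two cases, $r\eps := (rw, rwi)$ is a cover with the opposite $r$-sign.

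A \defn{polygon} is a coset $uW_{\{i,j\}}$ with $i \ne j$, where we take $u$ shortest in the coset. Its face is $uF_{\{i,j\}}$. It has two \defn{bottom} covers $(u,ui)$ and $(u,uj)$. Each has a \defn{partner}, the cover with the same root at the top of the polygon. The remaining covers are the \defn{side} covers. A congruence \defn{contracts} a cover if it identifies its two elements. We use the following facts from~\cite[Sect.~9-5 and 9-6]{Rea16}.

\begin{proposition}\label{prop:forcing}
A set~$K$ of covers is the set of covers contracted by some lattice congruence if and only if, in every polygon,
\begin{itemize}
\item a bottom cover is in~$K$ exactly when its partner is, and
\item if a bottom cover is in~$K$, then so are all side covers.
\end{itemize}
An element is minimal in its class if and only if none of its lower covers is contracted. A congruence is determined by its contracted covers, and also by its minimal elements.
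\end{proposition}

In particular, a join of congruences contracts exactly the covers contracted by one of them.

\subsection{Modules}

We fix a simply-laced Dynkin diagram~$\widetilde\Gamma$ with adjacency relation~$\sim$, a surjection~$f$ from its vertices to~$S$, and positive weights~$\mu_a$ on its vertices. We require that no edge lies inside a fiber of~$f$, and that
\begin{equation}\label{eq:fold}
\sum_{b \sim a,\ f(b) = q} \mu_b = c_{f(a)q} \, \mu_a \qquad \text{for each vertex } a \text{ and each } q \ne f(a).
\end{equation}
Such data exist in every type:
\begin{itemize}
\item In types $A$, $D$, $E$, take the diagram itself with weights~$1$.
\item For $B_n$ and $F_4$, fold $A_{2n-1}$ and $E_6$ by their symmetry. Put weight $\sqrt2$ on the fixed vertices and weight~$1$ on the others.
\item For $I_2(m)$, map the path $A_{m-1}$ alternately to the two generators. Put weight $\sin(k\pi/m)$ on the $k$th vertex.
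\item For $H_3$ and $H_4$, take two copies $r', r''$ of each generator, with weights $1$ and $(1+\sqrt5)/2$. Lift an edge $qr$ of label~$3$ to $q'r'$ and $q''r''$, and the edge $qr$ of label~$5$ to $q'r''$, $q''r'$ and $q''r''$. This gives $D_6$ and~$E_8$.
\end{itemize}

A \defn{module}~$M$ consists of finite-dimensional complex vector spaces~$M_a$ and linear maps $M_a \to M_b$ for all ordered pairs $a \sim b$, subject to one relation at each vertex. Namely, put $E_a := \bigoplus_{b \sim a} M_b$, and gather the maps at~$a$ into $\out_a : M_a \to E_a$ and $\inn_a : E_a \to M_a$. The relation is $\inn_a \circ \out_a = 0$. These are the modules over the preprojective algebra of~$\widetilde\Gamma$. This graded algebra is finite-dimensional~\cite{GP}. Hence modules are \defn{nilpotent}: all long enough paths act by zero, and simple modules are one-dimensional.

An \defn{$r$-module} is a module supported on~$f^{-1}(r)$. We say that $M$ has \defn{type} $r_1 \cdots r_N$ if there are submodules $M = M^0 \supseteq \dots \supseteq M^N = 0$ such that each $M^{k-1}/M^k$ is an $r_k$-module. If $M$ has type~$\bv$, then so do its subquotients. It also has type~$\bv'$ for every word~$\bv'$ containing~$\bv$ as a subword.

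Define
\[
d(M) := \sum_a \mu_a \dim(M_a) \, \alpha_{f(a)} \in V \qquad\text{and}\qquad x(M) := x(d(M)) \quad \text{for } x \in V^*.
\]
Let $\cC(x)$ be the category of modules~$M$ such that $x(M) = 0$ and $x(N) \ge 0$ for all submodules~$N$. It is closed under kernels and cokernels, so its objects have composition series in~$\cC(x)$~\cite{King}. If $x \in F_I$, then $\cC(x)$ consists of the modules supported on~$f^{-1}(I)$.

\subsection{Behavior under simple reflections}

Fix $r \in S$. Given~$M$, define $M^+$ by replacing $M_a$ with $\ker(\inn_a) \subseteq E_a$ for each $a \in f^{-1}(r)$. The new outgoing map is the inclusion, and the new incoming map is $\theta_a := \out_a \circ \inn_a$. Dually, define $M^-$ by replacing $M_a$ with $E_a / \out_a(M_a)$. The new incoming map is the projection, and the new outgoing map is induced by~$\theta_a$. Both constructions preserve~$\theta_a$, so they produce modules. The first part of the next lemma is known~\cite{SY}, and we include its short proof.

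\begin{lemma}\label{lem:reflection}
Assume that $x_r > 0$.
\begin{enumerate}
\item The functor $M \mapsto M^+$ is an equivalence $\cC(x) \to \cC(rx)$ with inverse $M \mapsto M^-$, and $d(M^+) = r\,d(M)$.
\item A module $M \in \cC(x)$ has type $r\bu$ if and only if it has type~$\bu$.
\item For $M \in \cC(x)$, the module $M^+$ has type $r\bu$ if and only if $M$ has type~$\bu r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ range over~$f^{-1}(r)$. No nonzero $r$-module is a quotient of an object of~$\cC(x)$. This proves~(2), and shows that the maps $\inn_a$ are surjective on~$\cC(x)$. Dually, the maps $\out_a$ are injective on~$\cC(rx)$.

For~(1), the two constructions are inverse equivalences between the modules with all $\inn_a$ surjective and those with all $\out_a$ injective. Let $M$ be of the first kind. Then $\dim M^+_a = \dim E_a - \dim M_a$, so~\eqref{eq:fold} gives $d(M^+) = r\,d(M)$.

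Consider subspaces $N_b \subseteq M_b$, for $f(b) \ne r$, that are stable under the maps between these vertices. Put $E'_a := \bigoplus_{b \sim a} N_b$. They extend to a submodule~$N$ of~$M$ if and only if each $\theta_a$ preserves~$E'_a$. The same condition says that they extend to a submodule~$N'$ of~$M^+$. As $x_r > 0$, the value $x(N)$ is smallest for $N_a = \inn_a(E'_a)$. As $(rx)_r < 0$, the value $(rx)(N')$ is smallest for $N'_a = E'_a \cap \ker(\inn_a)$. For these choices $d(N') = r\,d(N)$, so the two minima agree. Hence $M \in \cC(x)$ if and only if $M^+ \in \cC(rx)$.

For~(3), consider the morphism $M \to M^+$ given by $\out_a$ on the fiber of~$r$ and by the identity elsewhere. Its kernel is the largest $r$-submodule of~$M$. Its image is the smallest submodule of~$M^+$ whose quotient is an $r$-module. So both conditions in~(3) say that this image has type~$\bu$.
\end{proof}

\begin{lemma}\label{lem:covers}
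\leavevmode
\begin{enumerate}
\item The category $\cC(x)$ is the same for all~$x$ in the wall of a cover~$\eps$, and we denote it~$\cC(\eps)$. It is nonzero, and $d(M)$ is a multiple of the root of~$\eps$ for all $M \in \cC(\eps)$.
\item Let $y$ lie in the face of a polygon. Then $\cC(\eps) \subseteq \cC(y)$ for each cover~$\eps$ of the polygon, and partners have the same category. The simple objects of~$\cC(y)$ are those of the two bottom covers. Each nonzero module of a side cover has composition factors in~$\cC(y)$ from both bottom covers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps = (w,wi)$. Starting from $F_{\{i\}}$, apply the letters of a reduced word for~$w$ from right to left. Each letter~$r$ is applied to a point with $x_r > 0$. By Lemma~\ref{lem:reflection}\,(1), $\cC(x)$ is the image of the $i$-modules under the corresponding composite of functors. This proves~(1).

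For~(2), start with the polygon $W_{\{i,j\}}$. Here $\cC(y)$ consists of all modules supported on $f^{-1}(\{i,j\})$. By~(1), the modules of a cover with root~$\alpha_i$ are $i$-modules, and all $i$-modules occur since $x_i = 0$ on its wall. The same holds for~$j$. The root of a side cover involves both $\alpha_i$ and~$\alpha_j$. So (2) holds for this polygon.

For $uW_{\{i,j\}}$, apply the letters of a reduced word for~$u$ from right to left, to $F_{\{i,j\}}$ and to the walls of $W_{\{i,j\}}$. As $u$ is shortest in its coset, each letter~$r$ is applied only to points with $x_r>0$. So one composite of functors transports all the categories at once. Being an equivalence of abelian categories, it preserves composition series.
\end{proof}

\begin{example}
In $\fS_3$, the simple modules of the side covers $(s_1, s_1s_2)$ and $(s_2, s_2s_1)$ are one-dimensional at both vertices. The first has a nonzero map from $s_1$ to~$s_2$, and the second from $s_2$ to~$s_1$. Only the first has type~$s_1s_2$.
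\end{example}

We say that a word~$\bv$ \defn{keeps} a cover~$\eps$ if all modules of~$\cC(\eps)$ have type~$\bv$. The empty word keeps no cover.

\begin{lemma}\label{lem:keep}
\leavevmode
\begin{enumerate}
\item If the $r$-sign of~$\eps$ is zero, then $r\bu$ keeps~$\eps$. If it is positive, then $r\bu$ keeps~$\eps$ if and only if $\bu$ does. If it is negative, then $r\bu$ keeps~$\eps$ if and only if $\bu r$ keeps~$r\eps$.
\item If one nonzero module of~$\cC(\eps)$ has type~$\bv$, then $\bv$ keeps~$\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $r$-sign is zero, then $\cC(\eps)$ consists of $r$-modules. The other two cases of~(1) are parts (2) and~(3) of Lemma~\ref{lem:reflection}. These hold module by module, and each step shortens the word or lowers the cover. So (2) follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sortable}}

Let $\bv$ be any word in~$S$, reduced or not. For a set~$I$ of positions in~$\bv$, let $\bv_I$ be the corresponding subword. A word is \defn{$\bv$-nested} if it equals $\bv_{I_1} \cdots \bv_{I_p}$ for some $I_1 \supseteq \dots \supseteq I_p$. Moving the first position of each block to the end of the previous block shows that
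\begin{equation}\label{eq:rotate}
r\bw \text{ is $r\bu$-nested with the first position in } I_1 \quad\iff\quad \bw \text{ is $\bu r$-nested.}
\end{equation}
We say that $w$ is \defn{$\bv$-minimal} if $\bv$ keeps all its lower covers. Only the identity is minimal for the empty word.

\begin{lemma}\label{lem:recursion}
If $r$ is not a left descent of~$w$, then $w$ is $r\bu$-minimal if and only if it is $\bu$-minimal. If $r$ is a left descent of~$w$, then $w$ is $r\bu$-minimal if and only if $rw$ is $\bu r$-minimal.
\end{lemma}

\begin{proof}
In the first case, all lower covers of~$w$ have positive $r$-sign. In the second case, they all have negative $r$-sign, except for $(rw,w)$ if it is a cover. The map $\eps \mapsto r\eps$ is a bijection from the negative ones to the lower covers of~$rw$. We conclude by Lemma~\ref{lem:keep}\,(1).
\end{proof}

\begin{proposition}\label{prop:words}
For any word~$\bv$, the covers not kept by~$\bv$ are the covers contracted by a lattice congruence~$\Theta_\bv$. An element is minimal in its class if and only if it has a $\bv$-nested reduced word.
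\end{proposition}

\begin{proof}
We check the conditions of Proposition~\ref{prop:forcing}. Partners have the same category. If $\bv$ keeps a side cover, then by Lemma~\ref{lem:covers}\,(2) each bottom cover has a nonzero module that is a subquotient of a module of type~$\bv$. So $\bv$ keeps both bottom covers by Lemma~\ref{lem:keep}\,(2). Thus $\Theta_\bv$ exists, and its minimal elements are the $\bv$-minimal ones.

We prove the second claim by induction on $\ell(w)$ plus the length of~$\bv$. It is clear if $\bv$ is empty, so let $\bv = r\bu$.

Assume that $w$ is $\bv$-minimal. By Lemma~\ref{lem:recursion} and induction, either $w$ has a $\bu$-nested reduced word, or $r$ is a left descent and $rw$ has a $\bu r$-nested reduced word. In both cases $w$ has a $\bv$-nested reduced word, using~\eqref{eq:rotate} in the second.

Conversely, assume that $w$ has a $\bv$-nested reduced word. We distinguish two cases:
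\begin{itemize}
\item If the first position is not in~$I_1$, the word is $\bu$-nested. Then $w$ is $\bu$-minimal by induction. It is $\bv$-minimal since type~$\bu$ implies type~$r\bu$.
\item Otherwise, $r$ is a left descent of~$w$, and $rw$ is $\bu r$-minimal by~\eqref{eq:rotate} and induction. Then $w$ is $\bv$-minimal by Lemma~\ref{lem:recursion}. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sortable}]
By the subword property of the Bruhat order, $w$ has a $\bv$-nested reduced word if and only if it is a reduced product $v_1 \cdots v_p$ where $v_1 \ge \dots \ge v_p$ and some subword of~$\bv$ is a reduced word for~$v_1$. Hence, whenever the reduced subwords of~$\bv$ represent exactly the elements below~$v$, the minimal elements of~$\Theta_\bv$ are the $v$-sortable elements. This applies to any reduced word for~$v$. By Proposition~\ref{prop:forcing}, all such words~$\bv$ give the same congruence, which we call~$\Theta_v$.
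\end{proof}

\begin{example}
In $\fS_4$, take $v = s_2s_1s_3s_2$. The element $4321 = v \cdot s_1s_3$ is $v$-sortable. The element $2341 = s_1s_2s_3$ is not: its first factor would have full support, hence would be $s_1s_2s_3 \not\le v$.
\end{example}

\section{Structure of nested reduced words}\label{sec:queue}

\subsection{The automaton}

The automaton~$\aA(\bv)$ has one dead state. Its other states are words, and they are all accepting. It starts in the state~$\bv$. On reading the letter~$r$, it dies if the current word contains no~$r$. Otherwise it writes the current word as $\mathbf{p}\,r\,\mathbf{q}$ with no~$r$ in~$\mathbf{p}$, and moves to~$\mathbf{q}\,r$. All reachable words are rotations of subwords of~$\bv$, so the automaton is finite.

\begin{proposition}\label{prop:automaton}
The automaton $\aA(\bv)$ accepts exactly the $\bv$-nested words. This set is closed under prefixes.
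\end{proposition}

\begin{proof}
Let $\bv = \mathbf{p}\,r\,\mathbf{q}$ as above. If $\bw$ is $\mathbf{q}r$-nested, then $r\bw$ is $\bv$-nested by~\eqref{eq:rotate}. Conversely, let $r\bw$ be $\bv$-nested. The first position of~$I_1$ carries the letter~$r$, so it is followed in~$\bv$ by a suffix~$\mathbf{q}'$ of~$\mathbf{q}$. By~\eqref{eq:rotate}, $\bw$ is $\mathbf{q}'r$-nested, hence $\mathbf{q}r$-nested. The first claim follows by induction on the length of the input. The second holds because the dead state is never left.
\end{proof}

\subsection{Finding nested reduced words}

Given $w \in W$, load the word~$\bv$ in a queue, and repeat the following step until the queue is empty:
\begin{quote}
Remove the first letter~$r$. If $r$ is a left descent of~$w$, then output~$r$, replace $w$ by~$rw$, and put $r$ at the end of the queue.
\end{quote}

\begin{corollary}\label{cor:algorithm}
Let $\bv$ be a reduced word for~$v$. This algorithm stops after at most $\ell(w) + \ell(v)$ steps and outputs a $\bv$-nested word. It reaches the identity if and only if $w$ is $v$-sortable.
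\end{corollary}

\begin{proof}
Each step shortens either $w$ or the queue. The output is nested by~\eqref{eq:rotate}. By Lemma~\ref{lem:recursion}, the steps do not change whether the current element is minimal for the current queue. At the end, this means being the identity.
\end{proof}

\begin{example}
Take $n=5$, $U = \{2\}$ and $D = \{4\}$, so that $v_O = s_2s_3s_2 \cdot s_1 \cdot s_4$. For this case, \cite{PPT} reports that no reduced word for the longest element serves as a sorting network, and points to the permutations $54213$ and $35421$. The queue $s_2s_3s_2s_1s_4$ sorts both:
\[
54213 = (s_3s_2s_1s_4)(s_3s_2s_1)(s_3), \qquad 35421 = (s_2s_3s_1s_4)(s_2s_3s_4)(s_2).
\]
By Theorem~\ref{thm:main}, it sorts exactly the $(U,D)$-permutree minimal permutations. So a fixed periodic list of comparators does suffice, provided that a comparator is dropped for good once it fails to act.
\end{example}

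\section{Intersection of sorting conditions}\label{sec:intersection}

\subsection{Proof of Theorem~\ref{thm:main}}

We say that a module~$M$ \defn{violates} the arrow $s \to t$ if some map $M_b \to M_a$ with $f(b) = t$ and $f(a) = s$ is nonzero.

\begin{lemma}\label{lem:violate}
Let $O$ be a partial orientation, and let $B$ be a nonzero module in~$\cC(\eps)$. Then $\Theta_{v_O}$ contracts~$\eps$ if and only if $B$ violates an arrow of~$O$.
\end{lemma}

\begin{proof}
Let $\ba_l$ be a list of the letters of~$S_l$ repeated $N$ times, where $N \ge \dim B$ and $N \ge \ell(w_\circ(S))$. The reduced subwords of $\ba := \ba_1 \cdots \ba_m$ represent exactly the elements of $W_{S_1} \cdots W_{S_m}$. These are the elements below~$v_O$, so $\Theta_{v_O} = \Theta_\ba$. By Lemma~\ref{lem:keep}\,(2), this congruence contracts~$\eps$ if and only if $B$ does not have type~$\ba$.

Any module of dimension at most~$N$ supported on $f^{-1}(S_l)$ has type~$\ba_l$, as a composition series shows. Hence $B$ has type~$\ba$ if and only if, for each~$l$, its part over $S_l \cup \dots \cup S_m$ is a submodule. The edges between distinct components are the arrows of~$O$, and they go from smaller to larger indices. So this holds exactly when $B$ violates no arrow of~$O$.
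\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $O$ is a partial orientation. Apply Lemma~\ref{lem:violate} to~$O$ and to each of its arrows. It shows that $\Theta_{v_O}$ contracts exactly the covers contracted by some~$\Theta_{v_e}$ with $e \in O$. Thus $\Theta_O = \Theta_{v_O}$, and (b) says that $w$ is $v_O$-sortable. This is equivalent to~(c) by the subword property, and to~(d) by Propositions~\ref{prop:words} and~\ref{prop:automaton}. Prefixes of nested words are nested, so (d) implies~(a). Clearly (a) implies~(b).

Now let $O$ be arbitrary. For an arrow $e = (s \to t)$, write $v_e = w_\circ(S_s)\,w_\circ(S_t)$, where $S_s \ni s$ and $S_t \ni t$ are the two sides of the edge.

Assume~(b). Form a partial orientation~$O'$ by removing one arrow from each opposite pair in~$O$. Then $w$ is $O'$-minimal, so it has a reduced word whose prefixes are $O'$-minimal. Let $e = (s \to t)$ be a removed arrow. Every prefix omits $s$ or omits~$t$, so it lies in $W_{S_s} W_{S_t}$. It is then below~$v_e$, hence $v_e$-sortable. This proves~(a).

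Assume~(a). Then $w$ is $O$-minimal. Suppose that an edge $st$ is oriented both ways and has both ends in the support of~$w$. In the given word, take the shortest prefix containing both letters. By symmetry, we may assume that it ends with its only~$s$. The element~$w'$ that it represents is $v_e$-sortable for $e = (s \to t)$. The first factor~$v_1$ of~$w'$ has the same support as~$w'$ and lies in $W_{S_s}W_{S_t}$. So $st \le v_1 \le w'$. But $st$ is not a subword of our prefix, a contradiction.
\end{proof}

\subsection{Back to permutations}

We now identify these notions with those of~\cite{PPT}. We treat the arrow $s_j \to s_{j-1}$ and the automaton~$\aU(j)$. The arrow $s_{j-1} \to s_j$ and the automaton~$\aD(j)$ follow by conjugating with the longest element.

Recall that $\aU(j)$ has a healthy and an ill state for each $m \in \{j, \dots, n\}$, all accepting. It starts in the healthy state~$j$. From the healthy state~$m$, the letter~$s_m$ leads to the healthy state~$m+1$, and $s_{m-1}$ leads to the ill state~$m$. From the ill state~$m$, the letter~$s_m$ leads to rejection. All other transitions are loops.

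\begin{lemma}\label{lem:typeA}
Let $e = (s_j \to s_{j-1})$.
\begin{enumerate}
\item A permutation is $v_e$-sortable if and only if it has no subword $jki$ with $i<j<k$.
\item $\aU(j)$ accepts a reduced word if and only if all its prefixes are $v_e$-sortable.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the two statements in turn.
\begin{enumerate}
\item Write $x_{s_r} = y_{r+1} - y_r$. In the chamber of~$\pi$, the numbers $y_1, \dots, y_n$ are ordered like the positions of the values $1, \dots, n$. A lower cover of~$\pi$ exchanges two adjacent entries $k > i$, and $y_i = y_k$ on its wall. Its simple module~$B$ is one-dimensional at $s_i, \dots, s_{k-1}$ and zero elsewhere, so it can violate~$e$ only if $i<j<k$.

In that case, one of the two maps between $s_{j-1}$ and~$s_j$ is zero by nilpotency. If the map from $s_{j-1}$ to~$s_j$ is zero, then the part of~$B$ over $s_i, \dots, s_{j-1}$ is a submodule, so $y_j > y_i$. If the other map is zero, then $y_j < y_i$ in the same way. Hence $B$ violates~$e$ exactly when $j$ precedes~$ki$. Finally, if $\pi$ has a subword $jki$, then it has one with $k$ and~$i$ adjacent.

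\item Consider the permutation given by the letters read so far. Each new letter turns an ascent into a descent, so the following holds by induction. In the healthy state~$m$, the value~$j$ is at position~$m$ and is followed only by larger values. In the ill state~$m$, the value~$j$ lies before position~$m$, and is followed by smaller values up to position~$m$ and by larger values afterwards. In both cases there is no subword~$jki$. Reading $s_m$ in the ill state~$m$ creates one. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typeA}]
By Lemma~\ref{lem:typeA}, condition~(ii) says that $\pi$ is $O$-minimal, and condition~(iii) is condition~(a) of Theorem~\ref{thm:main}. Moreover, $s_j$ is outside the support of~$\pi$ if and only if $\pi([j]) = [j]$.
\end{proof}

\section{Permutree congruences versus generated congruences}\label{sec:generators}

\subsection{Stability cones}

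Let $B$ be a simple object of~$\cC(\eps)$, and let $\beta$ be the root of~$\eps$. The set $\Sigma(B) := \{x \in V^* \mid B \in \cC(x)\}$ is a polyhedral cone. It contains the wall of~$\eps$, so it spans~$\beta^\perp$. The \defn{covers of~$B$} are the covers whose walls lie in~$\Sigma(B)$. The \defn{factors at a facet} of~$\Sigma(B)$ are the composition factors of~$B$ in~$\cC(y)$, for $y$ in the relative interior of the facet. They do not depend on~$y$, since the submodules~$N$ with $y(N) = 0$ do not.

\begin{lemma}\label{lem:cone}
\leavevmode
\begin{enumerate}
\item $B$ is simple in~$\cC(x)$ for every~$x$ in the relative interior of~$\Sigma(B)$.
\item A lattice congruence contracts either all covers of~$B$ or none of them.
\item For each facet of~$\Sigma(B)$, some cover of~$B$ is a side cover of a polygon whose bottom covers carry the factors at this facet.
\item If $y \in \beta^\perp$ lies in the linear span of every facet, then $y_r = 0$ for all~$r$ in the support of~$\beta$.
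\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be a submodule with $x(N) = 0$. The form $d(N)$ is nonnegative on~$\Sigma(B)$ and vanishes at an interior point, so it vanishes on~$\beta^\perp$. Then $N \in \cC(\eps)$, so $N$ is $0$ or~$B$.

(2) Join two walls by a path in the relative interior of~$\Sigma(B)$ that avoids the faces of codimension at least~$3$. Where it crosses the face of a polygon, it passes between the two covers of this polygon with root~$\beta$. By~(1) and Lemma~\ref{lem:covers}\,(2), they are not side covers. So they are partners.

(3) At a point~$y$ of the facet, $B$ has a submodule~$N$ with $y(N) = 0$ and $d(N) \notin \mathbb{R}\beta$. By Lemma~\ref{lem:covers}\,(1), $y$ lies in no wall. So a generic such~$y$ lies in the face of a polygon. One of the covers of this polygon is a cover of~$B$. The module~$B$ is simple for that cover by~(1), but is not simple in~$\cC(y)$. So it is a side cover by Lemma~\ref{lem:covers}\,(2).

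(4) Both $y$ and~$-y$ lie in~$\Sigma(B)$, so $y$ vanishes on all submodules of~$B$. Apply this to a composition series.
\end{proof}

We call $B$ \defn{critical} for an arrow~$e$ if it violates~$e$ but no factor at any facet does.

\begin{lemma}\label{lem:critical}
In types $A_n$, $B_n$, $D_n$ and $I_2(m)$, if $B$ is critical for an arrow $s \to t$, then $\Sigma(B)$ has exactly one facet.
\end{lemma}

\begin{proof}
Fix a nonzero map $B_b \to B_a$ with $f(b) = t$ and $f(a) = s$. As $B$ has a proper nonzero submodule, Lemma~\ref{lem:cone}\,(1) shows that $\Sigma(B)$ has at least one facet. The vector $(\dim B_c)_c$ is a root of~$\widetilde\Gamma$, since it arises from a unit vector by simple reflections. So its entries are at most~$1$ in types $A$, $B$, $I$, where $\widetilde\Gamma$ is a path, and at most~$2$ in type~$D$.

\smallskip
\emph{Step 1: the case $\dim B_a = \dim B_b = 1$.}
By nilpotency, the map $B_a \to B_b$ is zero. So the part~$N$ of~$B$ on the $a$-side of the edge~$ab$ is a submodule. Let $y$ lie in the relative interior of a facet. As $B$ is critical, some term~$B'$ of a composition series in~$\cC(y)$ contains $B_a$ but not~$B_b$. Both $B'$ and $B/B'$ then split as direct sums along the edge~$ab$. Direct summands of objects of~$\cC(y)$ lie in~$\cC(y)$, so $y(N) = 0$. Thus all facets lie in the hyperplane $d(N)^\perp$. This hyperplane does not contain~$\Sigma(B)$ by Lemma~\ref{lem:cone}\,(1), so there is only one facet.

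\smallskip
This settles types $A$, $B$ and~$I$. In type~$D$, we use induction on~$\dim B$, for all arrows at once. Here $d(B) = \beta = \sum_r \beta_r\alpha_r$, and we normalize the invariant form by $(\beta,\beta) = 2$. Polygons with side covers are hexagons. So at each facet there are exactly two factors, a submodule~$B'$ and the quotient $B'' = B/B'$. Both are indecomposable, and the root $\beta' := d(B')$ satisfies $(\beta',\beta) = 1$. The inequalities $x(\beta') \ge 0$ define $\Sigma(B)$ in~$\beta^\perp$.

Transposing all maps of~$B$ exchanges submodules and quotients and negates~$\Sigma(B)$. It gives a module that is critical for $t \to s$. We refer to this as duality.

\smallskip
\emph{Step 2: the case where $(\beta,\alpha_r) > 0$ for some $r \notin \{s,t\}$.}
Then $\dim E_r < 2\dim B_r$. Since $\inn_r \circ \out_r = 0$, either $\out_r$ is not injective or $\inn_r$ is not surjective. By duality, we may assume that $B$ has a one-dimensional $r$-submodule. Then $x_r > 0$ on the relative interior of~$\Sigma(B)$. No facet lies in~$\alpha_r^\perp$. Indeed, this submodule would be one factor at that facet, and the other factor would still violate $s \to t$.

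The module $B^+$ is simple in $\cC(r\eps)$ and has dimension vector $\beta - \alpha_r$. By Lemma~\ref{lem:reflection}, the cones $\Sigma(B^+)$ and $r\Sigma(B)$ agree on the half-space $x_r<0$. If $\Sigma(B^+)$ had a point with $x_r > 0$, then $\Sigma(B)$ would have a facet in~$\alpha_r^\perp$. Hence $\Sigma(B^+) = r\Sigma(B)$, and the factors at corresponding facets are related by $M \mapsto M^+$. This functor does not alter the maps between $s$ and~$t$. So $B^+$ is critical, and we conclude by induction.

\smallskip
\emph{Step 3: no other case occurs.}
Suppose that neither step applies. As $(\beta,\beta) > 0$, duality lets us assume that $(\beta,\alpha_s) = 1$. Then $(\beta,\alpha_t) \le 0$, since otherwise $\beta = \alpha_s+\alpha_t$ and Step~1 would apply. In
\[
2 = (\beta,\beta) = \beta_s + \sum_{r \ne s} \beta_r\,(\beta,\alpha_r),
\]
we have $\beta_s \le 2$ and all other terms are nonpositive. So $\beta_s = 2$, and $(\beta,\alpha_r) = 0$ for all other~$r$ in the support of~$\beta$. At each facet we get $\beta'_s = (\beta',\beta) = 1$. We also get $\beta'_t < \beta_t \le 2$, since the map from $t$ to~$s$ vanishes on~$B'$ but not on~$B$.

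Define $y \in \beta^\perp$ by $y_s := \beta_t$, $y_t := -2$ and $y_r := 0$ otherwise. Then $y(\beta') = \beta_t - 2\beta'_t \ge 0$ at every facet, so $y \in \Sigma(B)$. The part of~$B'$ on the $t$-side of the edge $st$ is a submodule of~$B$, on which $y$ takes the value $-2\beta'_t$. Hence $\beta'_t = 0$. Being indecomposable, $B'$ is supported on the $s$-side.

This holds at every facet. By Lemma~\ref{lem:cone}\,(4), $t$ is therefore the only vertex of the support of~$\beta$ on the $t$-side. Now $0 = (\beta,\alpha_t) = 2\beta_t - 2$ gives $\beta_t = 1$.

The submodule~$N$ generated by the line~$B_t$ satisfies $0 \le y(N) = \dim N_s - 2$, so it contains~$B_s$. By nilpotency, the map $B_s \to B_t$ is then zero. At any facet, the factor~$B''$ is thus nonzero at both $s$ and~$t$, while both of its maps between $s$ and~$t$ vanish. This contradicts its indecomposability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generators}}

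\begin{proof}[Proof of Theorem~\ref{thm:generators}]
Both congruences are joins over the arrows of~$O$. So we may assume that $O$ is a single arrow $e = (s \to t)$.

Consider first the side covers of the polygon $W_{\{s,t\}}$. The elements $st, sts, \dots$ are $v_e$-sortable, so $\Theta_O$ does not contract the side covers $(s,st), (st,sts), \dots$. The other side covers $(t,ts), (ts,tst), \dots$ are those that generate~$\Theta'_O$. On their walls we have $x_t < 0$, so the part over~$t$ of a nonzero module of such a cover is not a submodule. This module violates~$e$, and $\Theta_O$ contracts the cover by Lemma~\ref{lem:violate}. Hence $\Theta'_O$ refines~$\Theta_O$.

Now let $W$ be of one of the listed types. Let $\eps$ be contracted by~$\Theta_O$, and let $B$ be simple in~$\cC(\eps)$. Then $B$ violates~$e$. We show by induction on $\dim B$ that $\Theta'_O$ contracts~$\eps$. By Lemma~\ref{lem:cone}\,(2), it suffices to show that it contracts one cover of~$B$. We distinguish two cases:
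\begin{itemize}
\item If $B$ is not critical, then a factor at some facet violates~$e$. In the polygon of Lemma~\ref{lem:cone}\,(3), the bottom cover carrying this factor is contracted by~$\Theta_O$, hence by~$\Theta'_O$ by induction. So $\Theta'_O$ contracts the side covers, one of which is a cover of~$B$.
\item If $B$ is critical, then $\Sigma(B)$ has one facet by Lemma~\ref{lem:critical}. By Lemma~\ref{lem:cone}\,(4), the support of~$\beta$ is $\{s,t\}$. So we can make all other coordinates of a point in the wall of~$\eps$ large and positive without leaving~$\Sigma(B)$. This gives a cover of~$B$ that is a side cover of $W_{\{s,t\}}$. It is contracted by~$\Theta_O$, so it is one of the generators of~$\Theta'_O$. \qedhere
\end{itemize}
\end{proof}

\subsection{Some limitations}

We end with two cautions.

\begin{remark}\label{rem:lex}
For a Coxeter element~$c$, sortability can be read on the lexicographically first reduced subword of $ccc\cdots$. This fails when $\bv$ repeats a letter, which is why the queue discards letters. For instance, take $\bv = s_2s_1s_2s_3$ and $w = 2431 = s_1s_2s_3s_2$. This word is $\bv$-nested, with position sets $\{2,3,4\} \supseteq \{3\}$. But the lexicographically first reduced subword of $\bv\bv\cdots$ for~$w$ uses the sets $\{2,3,4\}$ and~$\{1\}$.
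\end{remark}

\begin{remark}
Only Lemma~\ref{lem:critical} depends on the type in the proof of Theorem~\ref{thm:generators}. It uses that the dimensions are at most~$2$, which fails for $E_6$, $E_7$, $E_8$ and for the unfolding of~$H_4$. Its Steps~2 and~3 also use that $W$ is simply laced, which excludes $F_4$ and~$H_3$. In these six groups, $\Theta'_O = \Theta_O$ holds when every edge is oriented exactly once, since both are then the Cambrian congruence~\cite{Rea07}. The other orientations form a finite problem that we leave open. Also, our automata differ from those proposed in~\cite{Tam} for types $B$ and~$D$, and we make no claim about the latter.
\end{remark}

\end{document}
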